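\documentclass{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\stab}{{\rm STAB}}
\newcommand{\estab}{{\rm ESTAB}}
\newcommand{\astab}{{\rm ASTAB}}
\newcommand{\LS}{{\rm LS}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{myclaim}{Claim}

\begin{document}

\title{A Short Proof of the $\LS_+$-Perfect Graph Conjecture for Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is $\LS_+$-perfect if one application of the Lov\'asz-Schrijver
PSD-operator to the edge relaxation produces its stable set polytope.
Conjecturally, this happens exactly when the polytope is described by joined
antiweb constraints. Bianchi, Escalante, Nasini and Wagler proved this for
claw-free graphs, using decomposition theorems and the facet description for
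quasi-line graphs. We give a short proof that needs neither. It rests on an
exchange argument around a single odd hole, and it includes certificates for all
the $\LS_+$-imperfect graphs that it uses.
\end{abstract}

\section{Introduction}

This note compares a linear and a semi-definite relaxation of the stable set
polytope. The \emph{stable set polytope} $\stab(G)$ of a graph $G=(V,E)$ is the
convex hull of the incidence vectors $\chi^S$ of its stable sets $S$. Its
\emph{edge relaxation} is
\[
\estab(G)=\{x\in[0,1]^V : x_j+x_k\le 1 \text{ for all } jk\in E\}.
\]
We write $x(U)=\sum_{u\in U}x_u$, and $\alpha(G)$ for the largest size of a stable
set. ``Contains'' always refers to induced subgraphs. An \emph{odd hole} is a
chordless odd cycle of length at least five, and an \emph{odd antihole} is the
complement of one. The 5-hole is both.

\paragraph{A linear relaxation.}
In the \emph{antiweb} $A_n^k$, two nodes $i,j\in\{0,\dots,n-1\}$ are adjacent when
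$k\le|i-j|\le n-k$. Odd holes and odd antiholes are antiwebs. If $G$ contains the
complete join of antiwebs $A_1,\dots,A_t$, $t\ge0$, and a possibly empty clique
$Q$, then the \emph{joined antiweb constraint}
\[
\sum_{i=1}^t \frac{x(A_i)}{\alpha(A_i)}+x(Q)\le 1
\]
is valid for $\stab(G)$. The nonnegative vectors satisfying all these constraints
form the relaxation $\astab^*(G)$.

\paragraph{A semi-definite relaxation.}
Applying the PSD-operator of Lov\'asz and Schrijver \cite{LS} to $\estab(G)$ gives
a convex set $\LS_+(G)\supseteq\stab(G)$, defined in Section~\ref{sec:ls}. The
graph $G$ is \emph{$\LS_+$-perfect} if equality holds, and
\emph{$\LS_+$-imperfect} otherwise. The following conjecture is due to Bianchi,
Escalante, Nasini and Tun\c{c}el \cite{BENT13,BENT17}. We use its formulation
from \cite{ENW}.

\begin{conjecture}[$\LS_+$-Perfect Graph Conjecture]\label{conj}
The $\LS_+$-perfect graphs are exactly the graphs $G$ with $\stab(G)=\astab^*(G)$.
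\end{conjecture}

It was established for near-perfect graphs \cite{BENT11}, fs-perfect graphs
\cite{BENT17}, webs \cite{EN} and line graphs \cite{ENW}.

\paragraph{The conjecture for claw-free graphs.}
A \emph{claw} consists of a center and three pairwise nonadjacent neighbors of it.
Bianchi, Escalante, Nasini and Wagler proved the conjecture for graphs that contain
no claw \cite{BENW} (the journal version is \cite{BENW23}; our comparisons refer to
\cite{BENW}). Their argument passes through the structure theory of these graphs.

Our proof works directly with the stable sets that are tight for a given facet.
When $\alpha(G)\ge3$, two of them yield an odd hole of large weight, and comparing
any other tight set with this hole shows that the hole is the whole graph.

Section~\ref{sec:art} reviews earlier work and states the three classical theorems
that we use. Section~\ref{sec:imp} certifies the $\LS_+$-imperfection of three
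families of graphs. Section~\ref{sec:main} determines the facets of claw-free
graphs that avoid these families, and so reproves the main result of \cite{BENW}:

\begin{theorem}\label{thm:main}
A claw-free graph $G$ is $\LS_+$-perfect if and only if $\stab(G)=\astab^*(G)$.
\end{theorem}

\section{State-of-the-Art}\label{sec:art}

\subsection{About $\LS_+$-perfect graphs}\label{sec:ls}

We identify an affine function on $\R^V$ with its coefficient vector, indexed by
$\{0\}\cup V$, and write $f(S)$ for $f(\chi^S)$. A \emph{product} is a polynomial
$f=gh$ with
\[
g\in\{x_i,\ 1-x_i\},\qquad h\in\{x_j,\ 1-x_j\}\ \text{ or }\ h=1-x_j-x_k,
\]
where $i,j\in V$ and $jk\in E$. Every product is nonnegative on stable sets and
involves at most three nodes. The functions $h$ are the constraints of
$\estab(G)$, so the usual definition of the operator reads as follows:
$x\in\LS_+(G)$ if and only if $\binom1x=Ye_0$ for a symmetric positive
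semi-definite matrix $Y$ such that
\begin{equation}\label{eq:def}
Ye_0=\diag(Y)\qquad\text{and}\qquad h^TYg\ge0\ \text{ for every product } gh.
\end{equation}

\begin{theorem}[Lov\'asz and Schrijver \cite{LS}; see \cite{ENW}]\label{thm:LS}
Every graph $G$ satisfies $\stab(G)\subseteq\LS_+(G)\subseteq\astab^*(G)$. Induced
subgraphs of $\LS_+$-perfect graphs are $\LS_+$-perfect.
\end{theorem}

A \emph{root} of a valid inequality $a^Tx\le b$ with $a\ne0$ is a stable set $T$
with $a(T)=b$. Since $\stab(G)$ has full dimension, the inequality defines a facet
if and only if
\begin{equation}\tag{F}\label{F}
\text{every equation $c^Tx=\gamma$ satisfied by all roots is a multiple of
$a^Tx=b$.}
\end{equation}
We call $G$ \emph{facet-defining} if $\stab(G)$ has a facet $a^Tx\le b$ with all
$a_v>0$. The roots of such a \emph{full-support} facet are maximal stable sets.
Apart from the nonnegativity constraints, every facet of $\stab(G)$ is a
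full-support facet for the subgraph induced by its support.

\begin{theorem}[Chv\'atal \cite{Chv}]\label{thm:Chv}
A facet-defining graph is connected and has no clique cutset. If it is perfect,
then it is a clique.
\end{theorem}

Let $C$ be an odd hole. An \emph{odd ear} of $C$ is an induced path $P$, disjoint
from $C$ and with an odd number of nodes, that is attached to $C$ as follows. For
two distinct edges $e,e'$ of $C$, the first node of $P$ is joined to both ends of
$e$, the last node of $P$ is joined to both ends of $e'$, and there are no other
edges between $P$ and $C$. The path may be a single node. An \emph{obstruction} is
a graph of one of the following types:
\begin{itemize}
\item[(O1)] the complement of a connected, triangle-free, non-bipartite graph that
is not a cycle;
\item[(O2)] an odd hole together with an odd ear;
\item[(O3)] the web $W_{10}^2$, with node set $\Z_{10}$ and edges $ij$ for
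$i-j\in\{\pm1,\pm2\}$.
\end{itemize}
All obstructions are known to be $\LS_+$-imperfect. For (O1) this follows from the
theorem of \cite{BENT11,BENT17} on odd antiholes with one extra node. Type (O2) is
treated in \cite{ENW} by stretching the six-node examples of \cite{LT,EMN}, and
(O3) in \cite{EN}. We reprove all three statements in Section~\ref{sec:imp}.

\subsection{About claw-free graphs}

The proof in \cite{BENW} treats graphs with $\alpha(G)=2$ first. For quasi-line
graphs it combines the theorem of Chudnovsky and Seymour \cite{CS} with the
polyhedral results of Edmonds and Pulleyblank \cite{EP}, Eisenbrand et al.\
\cite{EOSV} and Stauffer \cite{St}. The remaining graphs are handled by the strip
decomposition of \cite{OPS} if $\alpha(G)\ge4$, and by an analysis in seventeen
claims if $\alpha(G)=3$. We use none of these results. The only theorem on
claw-free graphs that we need is the following early case of the Strong Perfect
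Graph Theorem.

\begin{theorem}[Parthasarathy and Ravindra \cite{PR}]\label{thm:PR}
An imperfect claw-free graph contains an odd hole or an odd antihole.
\end{theorem}

Several of our steps adapt known ideas. Exchanging along the components of the
symmetric difference of two stable sets underlies the algorithms of Minty
\cite{Mi} and Sbihi \cite{Sb}. Applying such exchanges to the roots of a facet
follows Lov\'asz's proof of the matching polytope theorem \cite{Lo}.
Lemma~\ref{lem:anti} is a variant of Ben Rebea's lemma (see \cite{CSb}), and
Lemma~\ref{lem:heavy} imitates the construction of an odd hole through two adjacent
$\alpha$-critical edges (see \cite[Chapter 12]{LP}). Finally, (O2) and (O3) also
appear in the study of claw-free t-perfect graphs \cite{BSt,BSc}, the former among
the skewed prisms.

\section{Three families of $\LS_+$-imperfect graphs}\label{sec:imp}

We leave a facet by perturbing the sum of the moment matrices of its roots. This
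sum, and the fact that its kernel is one-dimensional, are used for the same purpose
by Au and Tun\c{c}el \cite{AT}. Given real weights $\mu_S$ on the stable sets, put
$\mu(f)=\sum_S\mu_Sf(S)$.

\begin{lemma}\label{lem:pert}
Let $a^Tx\le b$ define a facet of $\stab(G)$, and let $s=b-a^Tx$. Suppose that
$\mu(s)<0<\mu(s^2)$, and that $\mu(f)\ge0$ for every product $f$ that vanishes on
all roots. Then $G$ is $\LS_+$-imperfect.
\end{lemma}

\begin{proof}
Put $Y_S=\binom{1}{\chi^S}\binom{1}{\chi^S}^T$, so that $h^TY_Sg=g(S)h(S)$. For
small $\varepsilon>0$ consider
\[
Y=\sum_{T\text{ root}}Y_T+\varepsilon\sum_S\mu_SY_S .
\]
The first sum is positive semi-definite, and by \eqref{F} its kernel is spanned by
$s$. The block of $Y$ on $s^\perp$ is therefore positive definite, with Schur
complement $\varepsilon\mu(s^2)/\|s\|^2+O(\varepsilon^2)>0$. So $Y$ is positive
definite.

Clearly $Ye_0=\diag(Y)$. For a product $f=gh$ we have
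$h^TYg=\sum_Tf(T)+\varepsilon\mu(f)$. This is positive if $f$ is positive on some
root, and nonnegative by assumption otherwise. Thus $Y$ satisfies \eqref{eq:def},
and $Ye_0/Y_{00}$ gives a point of $\LS_+(G)$. This point lies outside $\stab(G)$,
because $s^TYe_0=\varepsilon\mu(s)<0$. \qed
\end{proof}

Since a product involves only three nodes, we obtain a combinatorial criterion.

\begin{lemma}\label{lem:four}
Suppose that a full-support facet of $\stab(G)$ has roots $T_1,\dots,T_4$, and that
$S$ is a nonempty stable set, not a root, for which the four symmetric differences
$S\sd T_i$ are pairwise disjoint. Then $G$ is $\LS_+$-imperfect.
\end{lemma}

\begin{proof}
We have $s(S)=rb$ with $0<r<1$. Choose $\theta$ with $r^2<\theta<r$, and put
$\mu(f)=\theta f(\emptyset)-f(S)$. Then $\mu(s)<0<\mu(s^2)$. Let $f$ be a product
that vanishes on all roots. One of the four sets $S\sd T_i$ avoids the nodes
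involved in $f$. Hence $f(S)=f(T_i)=0$ and $\mu(f)\ge0$, so Lemma~\ref{lem:pert}
applies. \qed
\end{proof}

\begin{theorem}\label{thm:obs}
Every obstruction is $\LS_+$-imperfect.
\end{theorem}

\begin{proof}
(O1) Let $F$ be the complement of the obstruction. The roots of $x(V)\le2$ are the
edges of $F$. If $c(T)=\gamma$ for all these edges, then $c\equiv\gamma/2$, because
$F$ is connected and non-bipartite. So the inequality defines a facet.

As $F$ is neither a path nor a cycle, some node $v$ has three neighbors
$u_1,u_2,u_3$ in $F$. They are pairwise nonadjacent in $F$, and $F$ is not
bipartite, so some edge $T_4$ of $F$ avoids all three. Apply Lemma~\ref{lem:four}
with $S=\{v\}$ and $T_i=\{v,u_i\}$ for $i\le3$.

\smallskip
(O2) The obstruction is the line graph of a multigraph $\Theta$ obtained from an
odd cycle by adding a path of odd length between two distinct nodes $p,q$. Thus
$\Theta$ has $2m+1\ge5$ nodes and consists of three internally disjoint $p$--$q$
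paths: $P_0$ of even length and $P_1,P_2$ of odd length. The roots of $x(V)\le m$
are the matchings of $\Theta$ of size $m$.

Every maximum matching of the odd cycle $P_0\cup P_1$ extends to a root by the
perfect matching of the interior of $P_2$. For any two consecutive edges of this
cycle, two of these roots differ in exactly those edges. So if $c(T)$ is the same
for all roots $T$, then $c$ is constant on $P_0\cup P_1$, and likewise on
$P_0\cup P_2$. Hence the inequality defines a facet.

Let $w$ be the neighbor of $p$ on $P_0$, and let $S$ be the perfect matching of
$\Theta-\{p,q,w\}$, which has size $m-1\ge1$. The paths $pw$, $P_0-p$, $P_1$ and
$P_2$ are edge-disjoint and $S$-augmenting. Augmenting along each of them gives the
four roots required by Lemma~\ref{lem:four}.

\smallskip
(O3) The roots of $x(V)\le3$ are the ten sets $T_i=\{i,i+3,i+6\}$. Since
$T_i\sd T_{i+3}=\{i,i-1\}$, the inequality defines a facet. Put
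\[
\mu(f)=f(\{0,5\})-f(\{0\})-f(\{5\})+\tfrac89f(\emptyset).
\]
Then $\mu(s)=-\frac13$ and $\mu(s^2)=1$. Let $f$ be a product that vanishes on all
roots. Each node lies in three of the ten roots, so some root avoids the nodes
involved in $f$. Hence $f(\emptyset)=0$, and $\mu(f)$ is the coefficient of
$x_0x_5$ in $f$. Up to exchanging $0$ and $5$, this coefficient is negative only
for $f=x_0(1-x_5)$ and for $f=x_0(1-x_5-x_k)$ with $k$ adjacent to $5$. But each of
these is positive on one of the roots $\{0,3,6\}$ and $\{0,4,7\}$. So
$\mu(f)\ge0$, and Lemma~\ref{lem:pert} applies. \qed
\end{proof}

\section{The $\LS_+$-Perfect Graph Conjecture for claw-free graphs}\label{sec:main}

In Sections~\ref{sec:two} and~\ref{sec:three}, $G$ is a claw-free graph that
contains no obstruction, and $a^Tx\le b$ is a full-support facet of $\stab(G)$. A
node is \emph{complete} to a set if it is adjacent to all its members, and
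\emph{anticomplete} to it if it is adjacent to none. We write $N[v]$ for the set
consisting of $v$ and its neighbors.

\subsection{Graphs with $\alpha(G)\le2$}\label{sec:two}

\begin{theorem}\label{thm:two}
If $\alpha(G)\le2$, then $G$ is the complete join of a clique and odd antiholes,
either of which may be absent, and the facet is its joined antiweb constraint.
\end{theorem}

\begin{proof}
The complement $F$ of $G$ is triangle-free, and every root is an isolated node or
an edge of $F$. If a component of $F$ were bipartite with nonempty sides $A$ and
$B$, then all roots would satisfy $x(A)=x(B)$, contrary to \eqref{F}. As (O1) is
excluded, $F$ therefore consists of a set $Q$ of isolated nodes and odd cycles
$A_1,\dots,A_t$ of length at least five. All roots satisfy
$\frac12\sum_ix(A_i)+x(Q)=1$, and \eqref{F} identifies the facet. \qed
\end{proof}

\subsection{Graphs with $\alpha(G)\ge3$}\label{sec:three}

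Assume now that $\alpha(G)\ge3$. We show that $G$ is an odd hole. The first two
lemmas provide an odd hole and describe how the other nodes attach to it.

\begin{lemma}\label{lem:anti}
If $A$ is an odd antihole in $G$, then some node outside $A$ is neither complete
nor anticomplete to $A$, and $|A|=5$. Consequently, $G$ contains an odd hole.
\end{lemma}

\begin{proof}
Suppose that every node outside $A$ is complete or anticomplete to $A$. An edge
between nodes of the two kinds would give a claw. Since $G$ is connected, all nodes
outside $A$ are complete to $A$. A stable set of size three then avoids $A$ and
forms a claw with any node of $A$, a contradiction.

So some node $y\notin A$ has both a neighbor and a non-neighbor in $A$. Let
$A=\{u_i:i\in\Z_n\}$, with non-edges $u_iu_{i+1}$, and suppose that $n\ge7$. Let
$J$ be the set of all $i$ such that $y$ is adjacent to neither $u_i$ nor $u_{i+1}$.
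If $J=\emptyset$, then $A\cup\{y\}$ is of type (O1). If $i\in J$, then $y$ is
adjacent to none of the common neighbors $u_{i+3},u_{i+4},u_{i+5}$ of $u_i$ and
$u_{i+1}$, since $G$ is claw-free. Thus $J$ is closed under adding $3$ and $4$. So
$J=\Z_n$, although $y$ has a neighbor in $A$. Hence $n=5$.

The last assertion follows from Theorems~\ref{thm:Chv} and~\ref{thm:PR}. \qed
\end{proof}

Given an odd hole $C$, we call a node outside $C$ \emph{far} if it is anticomplete
to $C$, a \emph{hub} if it is complete to $C$, and a \emph{hat on $e$} if its
neighbors in $C$ are exactly the ends of the edge $e$ of $C$. The set of hubs is
denoted by $Z$.

\begin{lemma}\label{lem:att}
Let $C$ be an odd hole in $G$.
\begin{itemize}
\item[(i)] Every node outside $C$ is far, a hat or a hub. Hubs exist only if
$|C|=5$. In particular, no node has exactly three or four neighbors in $C$.
\item[(ii)] The hats on any one edge form a clique.
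\item[(iii)] $Z$ is a clique, and no hub is adjacent to a hat or to a far node.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y\notin C$. As $G$ is claw-free, the neighbors of $y$ in $C$ induce a
graph with no isolated node and no stable set of size three. So they form the empty
set, one edge, the union of two edges, or all of $C$ with $|C|=5$. In the third
case $y$ would be an odd ear.

(ii) Two nonadjacent hats on $e$ would give a claw centered at an end of $e$.

(iii) A hat or far node has two nonadjacent non-neighbors in $C$, and with them it
would form a claw centered at any adjacent hub. If $Z\neq\emptyset$, then $|C|=5$,
and there is a hat by Lemma~\ref{lem:anti} and (i). This hat and two nonadjacent
hubs would give a claw centered in $C$. \qed
\end{proof}

Call a node $v$ a \emph{hinge} if $N[v]=K_1\cup K_2$ for two cliques containing $v$
such that no edge joins $K_1\setminus K_2$ to $K_2\setminus K_1$.

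\begin{lemma}\label{lem:hinge}
$G$ has a hinge.
\end{lemma}

\begin{proof}
Take an odd hole $C$ with nodes $c_i$ and edges $e_i=c_ic_{i+1}$ for $i\in\Z_n$.
Let $H_i$ be the set of hats on $e_i$.

\medskip\noindent
\emph{Case 1: $Z=\emptyset$.} Here $N[c_i]$ is the union of the cliques
$H_{i-1}\cup e_{i-1}$ and $H_i\cup e_i$. Suppose that no $c_i$ is a hinge. Then for
every $i$ there is a pair $(p,q)$ of adjacent nodes with $p\in H_{i-1}$ and
$q\in H_i$. We call it a \emph{detour} at $c_i$. The next three claims are stated
for a detour $(p,q)$ at $c_0$, and hold at every $c_i$ by symmetry.

\begin{myclaim}\label{c1}
A hat $y$ adjacent to neither $c_{-1}$ nor $c_1$ is adjacent to both or to neither
of $p,q$.
\end{myclaim}
\noindent
If, say, $y$ is adjacent to $q$ only, then $q$ is the center of a claw with
$y,p,c_1$. $\Diamond$

\begin{myclaim}\label{c2}
Every hat in $H_2\cup H_{-3}$ is anticomplete to $\{p,q\}$.
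\end{myclaim}
\noindent
By reflection it suffices to consider $y\in H_2$. If the claim fails, then $y$ is
adjacent to both $p$ and $q$ by Claim~\ref{c1}. Then $q$ has exactly four neighbors
in the hole $y\,p\,c_0c_1c_2$, contrary to Lemma~\ref{lem:att}(i). $\Diamond$

\begin{myclaim}\label{c3}
If $(p',q')$ is a detour at $c_j$ with $2\le j\le n-2$, then some edge joins
$\{p,q\}$ to $\{p',q'\}$.
\end{myclaim}
\noindent
Otherwise, replacing $c_0$ by $p,q$ and $c_j$ by $p',q'$ turns $C$ into an odd hole
in which $c_0$ has exactly four neighbors. $\Diamond$

\medskip
Suppose that $n\ge7$, and take a detour $(p',q')$ at $c_3$. By Claim~\ref{c2}, $p'$
is anticomplete to $\{p,q\}$. Since $p$ and $q$ are adjacent to neither $c_2$ nor
$c_4$, Claim~\ref{c1} at $c_3$ shows that the same holds for $q'$. This contradicts
Claim~\ref{c3}.

So $n=5$. Take a detour $(p',q')$ at $c_2$. By Claim~\ref{c2}, applied at $c_0$ and
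at $c_2$, the edge provided by Claim~\ref{c3} involves neither $q'$ nor $p$. It is
therefore $qp'$. In general, the second node of any detour at $c_i$ is adjacent to
the first node of any detour at $c_{i+2}$.

Choose detours $(h_0,h_1)$ at $c_1$, $(h_2,h_3)$ at $c_3$ and $(h_4,h)$ at $c_0$.
The rule gives the edges $h_1h_2$ and $h_3h_4$. Now $(h_3,h_4)$ is a detour at
$c_4$, so the rule also gives $h_4h_0$. Thus $(h_{i-1},h_i)$ is a detour at $c_i$
for every $i$, and $h_i$ is not adjacent to $h_{i+2}$ by Claim~\ref{c2}. Hence
$c_0,h_0,c_1,h_1,\dots,c_4,h_4$ induce $W_{10}^2$, a contradiction.

\medskip\noindent
\emph{Case 2: there is a hub $z$.} Then $n=5$. Call $e_i$ \emph{used} if
$H_i\ne\emptyset$.

\begin{myclaim}\label{c4}
No edge, and no path whose inner nodes are all far, joins $H_i$ to $H_{i+2}$.
\end{myclaim}
\noindent
Let $P$ be a shortest such path, say for $i=0$. If $P$ has an odd number of nodes,
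it is an odd ear. Otherwise $P$ and $c_3,c_4,c_0$ form an odd hole in which $z$ has
exactly three neighbors. $\Diamond$

\begin{myclaim}\label{c5}
At most three edges are used.
\end{myclaim}
\noindent
Otherwise we may pick $h_i\in H_i$ for $i=0,1,2,3$. For $i\le2$ the nodes $h_i$ and
$h_{i+1}$ are adjacent, or else they would form with $z$ a claw centered at
$c_{i+1}$. By Claim~\ref{c4} there are no other edges among these hats. Then
$c_4h_3h_2$ is an odd ear of the hole $z\,c_0h_0h_1c_2$. $\Diamond$

\begin{myclaim}\label{c6}
Every used edge meets another used edge.
\end{myclaim}
\noindent
Suppose that $e_0$ is used while $e_1$ and $e_4$ are not. Let $U$ consist of $H_0$
and all far nodes that can be reached from $H_0$ through far nodes. By
Claim~\ref{c4} and Lemma~\ref{lem:att}(iii), the only neighbors of $U$ outside $U$
are $c_0$ and $c_1$. These form a clique cutset, contrary to
Theorem~\ref{thm:Chv}. $\Diamond$

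\medskip
By Claims~\ref{c5} and~\ref{c6}, the used edges form a path with at most three
edges, which misses some $c_i$. Then $N[c_i]$ is the union of the cliques
$e_{i-1}\cup Z$ and $e_i\cup Z$, and $c_i$ is a hinge. \qed
\end{proof}

We now turn to the weights. For an odd hole $C$, put
\[
\beta(C)=b-\max\{a(R): R \text{ is a stable set of nodes far from } C\}.
\]
Recall that if $S$ and $S'$ are stable and $P$ is a component of $G[S\sd S']$, then
$S\sd P$ and $S'\sd P$ are stable. Their weights add up to $a(S)+a(S')$. So if $S$
and $S'$ are roots, then both new sets are roots.

\begin{lemma}\label{lem:heavy}
$G$ contains an odd hole $C$ with $a(C)>2\beta(C)$.
\end{lemma}

\begin{proof}
Let $v$ be a hinge with cliques $K_1,K_2$. Since $G$ is not a clique, \eqref{F}
shows that $x(K_i)=1$ fails for some root. So there are roots $S_1$ avoiding $K_2$
and $S_2$ avoiding $K_1$. Every root is a maximal stable set and therefore meets
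$N[v]$. Hence $S_i\cap N[v]=\{u_i\}$, where $u_1\in K_1\setminus K_2$ and
$u_2\in K_2\setminus K_1$. These two nodes are nonadjacent and lie in $S_1\sd S_2$.

The component $P$ of $G[S_1\sd S_2]$ containing $u_1$ also contains $u_2$, since
otherwise the root $S_1\sd P$ would avoid $N[v]$. A shortest $u_1$--$u_2$ path in
$P$ alternates between $S_1$ and $S_2$, so it has odd length at least three.
Together with $v$ it forms an odd hole $C$.

A node of $S_1\setminus C$ is adjacent neither to $v$ nor to a node of $S_1$. Its
neighbors in $C$ thus lie in the stable set $S_2$, so it is far by
Lemma~\ref{lem:att}(i). Hence $a(S_1\cap C)=b-a(S_1\setminus C)\ge\beta(C)$. The
same holds for $S_2$, and so $a(C)\ge2\beta(C)+a_v$. \qed
\end{proof}

\begin{theorem}\label{thm:three}
If $\alpha(G)\ge3$, then $G$ is an odd hole and the facet is $x(V)\le\alpha(G)$.
\end{theorem}

\begin{proof}
Take $C$ from Lemma~\ref{lem:heavy}, with $|C|=2k+1$ and $\beta=\beta(C)$. Let $R$
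be a stable set of far nodes with $a(R)=b-\beta$. For an edge $e$ of $C$, let $I_e$
be the stable set of size $k$ in $C$ that avoids $e$. It meets every other edge of
$C$ exactly once. As $R\cup I_e$ is stable, $\beta-a(I_e)\ge0$.

Let $T$ be a root that avoids $Z$, and write $|T\cap C|=k-d$ with $d\ge0$. The set
$M$ of edges of $C$ that avoid $T$ has size $2d+1$. We show that $d=0$.

\begin{myclaim}\label{c7}
$a(T\setminus C)\le b-\beta+\sum_{e\in M}\bigl(\beta-a(I_e)\bigr)$.
\end{myclaim}
\noindent
The graph induced by $(T\setminus C)\sd R$ consists of far nodes and the hats of
$T$. It is bipartite and claw-free, so its degrees are at most two. A hat has
degree at most one in it, since two neighbors in $R$ and one in $C$ would give a
claw. By Lemma~\ref{lem:att}(ii), the hats of $T$ lie on distinct edges, and these
belong to $M$. A component with two hats would be a path with far inner nodes and
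both ends in $T$, that is, an odd ear. So every component $P$ has at most one hat.

The gains $a(R\sd P)-a(R)$ of all components add up to $a(T\setminus C)-a(R)$. If
$P$ has no hat, its gain is at most $0$ by the choice of $R$. If $P$ has a hat on
$e$, then $(R\sd P)\cup I_e$ is stable, so its gain is at most $\beta-a(I_e)$.
Summing these bounds proves the claim. $\Diamond$

\begin{myclaim}\label{c8}
$\sum_{e\in M}\chi^{I_e}=\chi^{T\cap C}+d\,\chi^C$.
\end{myclaim}
\noindent
Summed over the two ends of an edge of $C$, both sides give $2d$ if the edge is in
$M$, and $2d+1$ otherwise. These sums determine a vector on an odd cycle.
$\Diamond$

\medskip
The two claims give
\begin{align*}
b=a(T)&\le a(T\cap C)+b-\beta+(2d+1)\beta-a(T\cap C)-d\,a(C)\\
&=b-d\,\bigl(a(C)-2\beta\bigr).
\end{align*}
Since $a(C)>2\beta$, we obtain $d=0$.

A root that meets the clique $Z$ has one node in $Z$ and none in $C$. Therefore all
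roots satisfy $x(C)+k\,x(Z)=k$. By \eqref{F}, this is the equation of our
full-support facet, so $V=C\cup Z$. If $Z\ne\emptyset$, then $|C|=5$ and
$\alpha(G)=2$. Hence $G=C$, and the facet is $x(C)\le k$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $\stab(G)=\astab^*(G)$, then $G$ is $\LS_+$-perfect by Theorem~\ref{thm:LS}.

Conversely, let $G$ be claw-free and $\LS_+$-perfect. By Theorems~\ref{thm:LS}
and~\ref{thm:obs}, it contains no obstruction. Consider any facet of $\stab(G)$
other than a nonnegativity constraint. Theorem~\ref{thm:two} or
Theorem~\ref{thm:three} applies to the subgraph induced by its support, and shows
that the facet is a joined antiweb constraint. Hence $\stab(G)=\astab^*(G)$. \qed

\section{Conclusion and future research}

Section~\ref{sec:main} uses $\LS_+$-perfection only through the absence of
obstructions. The same proof therefore also recovers the descriptions by facets and
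by forbidden subgraphs that conclude \cite{BENW}:

\begin{corollary}
For a claw-free graph $G$, the following are equivalent:
\begin{itemize}
\item $G$ is $\LS_+$-perfect;
\item $G$ contains no graph of type (O1), (O2) or (O3);
\item every facet-defining induced subgraph of $G$ is a clique, an odd hole, or a
complete join of odd antiholes and a possibly empty clique.
\end{itemize}
\end{corollary}

Lemmas~\ref{lem:pert} and~\ref{lem:four} hold for all graphs. They certify
$\LS_+$-imperfection from the roots of a facet, without an explicit semi-definite
computation, and so they may help with Conjecture~\ref{conj} in other graph
classes. What is missing there is a substitute for the exchange argument of
Section~\ref{sec:three}, which depends on claw-freeness.

\end{document}
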